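\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\Ab}{\overline{A}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bv}{\mathbf{v}}

\title{Propagation delays allow any size change at any attenuation in lensed hotspot images}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The lensed images of a moving hotspot show it at different moments of its history. Li and Lan recently simulated two events in which this produces similar dimming but opposite changes in second moment size. We prove that the dimming places no restriction on the size change. For a class of spherical black holes that includes Schwarzschild and their Bardeen background, every pair of positive numbers is the retarded to frozen intensity ratio and size ratio of a finite hotspot on a circular geodesic. Near the photon sphere, one orbit seen by one observer can show arbitrarily strong contraction and expansion at exactly the same prescribed attenuation. Both signs also occur on stable Schwarzschild orbits between $6M$ and $10M$. These results concern small sources seen nearly edge on. For a source of any fixed size on a wide orbit, we express the size response through the photon scattering cross section. In Schwarzschild, opposite responses at equal attenuation then appear at first order in the orbital speed above a critical inclination between $30^\circ$ and $35^\circ$, and not below it. All response factors are obtained from the worldline, with every image order included.
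\end{abstract}

\section{Introduction}

Light from a source near a black hole reaches a distant observer along infinitely many paths, each with its own travel time. A frozen, or fast light, image ignores these differences, whereas a retarded image keeps them. The distinction matters for Galactic center flares, which have been modeled as hotspots at six to ten gravitational radii \cite{GRAVITY}, where the delays are a sizable fraction of the orbital period.

The multiple images of orbiting emitters have been studied since Cunningham and Bardeen \cite{CB}, and their demagnification and relative delays are well understood \cite{Darwin,Bozza,Kocherlakota}. Recent comparisons of fast and slow light treat extended flows numerically \cite{Rojas,Zhou}. For hotspots, Zhu computed numerically how the source velocity modulates the magnification \cite{Zhu}, and Urso et al.\ analyzed propagation effects in the direct image \cite{Urso}.

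The closest work is that of Li and Lan \cite{LiLan}. They ray traced a Gaussian hotspot and found two events with intensity changes of $-57.7\%$ and $-61.6\%$ and size changes of $-44.5\%$ and $+11.8\%$. Using the law of total covariance, they attributed the opposite signs to redistribution of intensity between image regions. Their response factors were measured from the finished images, and they noted that a prediction would need these factors independently. We adopt their source profile, synchronization and regional viewpoint.

Our aim is to determine which combinations of attenuation and size change are possible, and to predict the sign of the size change from the orbit.

We first obtain the response factors from the worldline. We then show that circular geodesics realize every combination, by arranging for a delayed Einstein ring flash to arrive just as the hotspot passes in front of the black hole. A second limit, that of wide orbits, needs neither a small source nor a fine alignment, and gives a sharp condition on the inclination. All results are analytic, and no simulation is used.

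Section 2 derives the response factors, and Section 3 constructs the limiting images. Section 4 states and proves the main results. Sections 5 and 6 discuss their scope and conclude. Estimates for the lens map and the Schwarzschild cross section are given in Appendices A and B.

\section{Regional response from the source worldline}

\subsection{Background and lens map}

We set $G=c=M=1$ and consider
\begin{equation}
ds^2=-f\,dt^2+f^{-1}dr^2+r^2d\Omega_2^2,\qquad u=1/r,\qquad V(u)=u^2f .
\end{equation}
We assume a photon sphere $r_{ph}=1/u_{ph}$, with $V'>0$ on $(0,u_{ph})$ and $V'(u_{ph})=0>V''(u_{ph})$. Rays that cross it inward do not return. On $[0,u_{ph}]$, $f$ is positive and analytic in $u$, with $f=1-2u+O(u^2)$ and $f_{rr}\le0$. It follows that $f_r>0$. Schwarzschild and the Bardeen metric of Ref.~\cite{LiLan} satisfy these assumptions (Appendix A). Put $b_c=V(u_{ph})^{-1/2}$ and $\kappa=[-V''(u_{ph})/2]^{1/2}$. The notation $X\asymp Y$ means that $X/Y$ lies between two positive constants.

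The observer is at infinity along $\hat{\mathbf z}$. Let $\bX=r\hat{\mathbf r}$ make an angle $\gamma\in(0,\pi)$ with this axis. A ray emitted at angle $\alpha$ to $\hat{\mathbf r}$ in the static frame has impact parameter $b=r\sin\alpha/\sqrt f$. It escapes if $\alpha$ is below a critical value $\alpha_c(r)$, and it then sweeps an angle $\Psi$. The image of order $n\ge0$ has $\Psi_n=n\pi+\gamma$ for even $n$ and $\Psi_n=(n+1)\pi-\gamma$ for odd $n$. Regarding $\alpha$ and $b$ as functions of $(r,\Psi)$, define
\begin{equation}\label{mtau}
m(r,\Psi)=\frac{\sin\alpha\,\partial_\Psi\alpha}{f}=\frac{b\,|\partial_\Psi b|}{r^2|\cos\alpha|},\qquad
\tau(r,\Psi)=\int_0^\Psi b\,d\Psi' .
\end{equation}
The screen position, magnification and travel time of image $n$ are
\begin{equation}\label{lens}
\bx_n=(-1)^n b(r,\Psi_n)\frac{\bX_\perp}{|\bX_\perp|},\qquad
\mu_n=\frac{m(r,\Psi_n)}{\sin\gamma},\qquad
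\tau_n=\tau(r,\Psi_n)-\int^r\frac{dr}{f},
\end{equation}
where a common constant is dropped from the travel times. We write $\bk_n$ for the unit emission direction in the static frame. A ray arriving from infinity is deflected by an angle $\theta(b)$, and we put $h(\theta)=b\,|db/d\theta|$.

Appendix A proves the following uniform version of the usual strong and weak deflection estimates.

\begin{lemma}\label{L1}
(a) For $r\ge r_{ph}$, the map $\alpha\mapsto\Psi$ is an analytic bijection from $[0,\alpha_c)$ to $[0,\infty)$ with positive derivative.

(b) For bounded $r\ge r_{ph}$ and $\Psi\ge\pi$, we have $\alpha_c-\alpha\asymp m\asymp e^{-\kappa\Psi}$. Each derivative of $\alpha_c-\alpha$ is $O(e^{-\kappa\Psi})$. At large $\theta$, $h$ and its derivatives are $O(e^{-\kappa\theta})$.

(c) As $r\to\infty$, uniformly for $n\ge1$ and for $\gamma$ in compact subsets of $(0,\pi)$,
\begin{gather*}
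\bx_0=\bX_\perp+O(1),\quad \nabla(\bx_0-\bX_\perp)=O(r^{-1}),\quad \mu_0=1+O(r^{-1}),\quad \bk_0=\hat{\mathbf z}+O(r^{-1}),\\
\bx_n=O(1),\quad r^2\mu_n\sin\gamma=h(\Psi_n-\pi)+O(e^{-\kappa\pi n}/r),\quad \bk_n=-\hat{\mathbf r}+O(r^{-1}),\\
\tau_0=-r\cos\gamma+O(\ln r),\qquad \tau_n=r+O(n+\ln r).
\end{gather*}
\end{lemma}

\subsection{Frozen and retarded images of a finite source}

The source center $\bZ(t)$ has static frame velocity $\bv(t)$ and Lorentz factor $\Gamma$. Let the matrix $\mathsf E$ multiply radial components by $f^{-1/2}$, so that $\dot\bZ=\sqrt f\,\mathsf E^{-1}\bv$ and $\nabla\tau_n=-f^{-1/2}\mathsf E\bk_n$. Comoving coordinates $\bq$ are defined by
\begin{equation}
\bX(t,\bq)=\bZ(t)+\Lambda(t)\bq,\qquad \Lambda=\mathsf E^{-1}(1-\bv\bv^{\mathsf T})^{1/2},\qquad \det\Lambda=\sqrt f/\Gamma .
\end{equation}
Every element of the source emits with velocity $\bv(t)$ and gray emissivity $j(\bq)=j_c\exp(-2|\bq|^2/R_s^2)$, cut off at $|\bq|=3R_s$. Let $J=\int j\,d^3q$, and let $\sigma^2\propto R_s^2$ be the variance of one component of $\bq$. Reference~\cite{LiLan} uses spherical coordinate differences instead. For its equatorial orbits this adds smooth terms $O(|\bq|^2/r)$ to $\bX$ and $O(|\bq|/r)$ to $\bv$, which affect none of the arguments below.

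For optically thin transfer, with affine parameter $\lambda$ normalized to unit photon energy,
\begin{equation}
I(\bx)=\int\mathcal G^2 j\,d\lambda,\qquad \mathcal G=\frac{\sqrt f}{\Gamma(1-\bk\cdot\bv)} .
\end{equation}
The frozen image uses the source state at time $t_0$ along every ray. The retarded image uses the true emission times for the observer time $t_{obs}=t_0+\tau_0(\bZ(t_0))$, so the central direct ray synchronizes the two. Let $F$ be the screen integrated intensity and $T$ the trace of the normalized intensity covariance. We study the intensity ratio and the size ratio,
\begin{equation}
\Ab=F^{ret}/F^{fr},\qquad S=\sqrt{T^{ret}/T^{fr}} .
\end{equation}

\subsection{Response factors without the retarded image}

\begin{theorem}\label{T1}
Let the worldline be smooth, with bounded derivatives and speed bounded below $1$, and let it stay in a compact subset of $\{r>r_{ph},\ \sin\gamma>0\}$. Let $t_n$ be the unique solution of $t_n+\tau_n(\bZ(t_n))=t_{obs}$, and put
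\begin{equation}\label{weights}
F_n^{fr}=\left.\frac{f^{3/2}\mu_n}{\Gamma^3(1-\bk_n\cdot\bv)^2}\right|_{t_0},\qquad
F_n^{ret}=\left.\frac{f^{3/2}\mu_n}{\Gamma^3(1-\bk_n\cdot\bv)^3}\right|_{t_n}.
\end{equation}
Then, for every smooth function $\varphi$ on the screen,
\begin{equation}
\frac1J\int\varphi I^{fr}d^2x=\sum_nF_n^{fr}\varphi(\bx_n(t_0))+O(R_s^2),\quad
\frac1J\int\varphi I^{ret}d^2x=\sum_nF_n^{ret}\varphi(\bx_n(t_n))+O(R_s^2).
\end{equation}
The errors are uniform in $t_0$ and over compact families of worldlines.
\end{theorem}

\begin{proof}
Along a ray $|dr/d\lambda|=|\cos\alpha|$. Equations \eqref{mtau} and \eqref{lens} therefore give $d^2x\,d\lambda=\mu_n\,d^3X$ for the rays of order $n$. In the retarded image insert $\int dt\,\delta(t+\tau_n(\bX)-t_{obs})$. Changing variables from $\bX$ to $\bq$ at fixed $t$ gives the exact formulas
\begin{align}
\int\varphi I^{fr}d^2x&=\sum_n\int d^3q\,j(\bq)\left[\det\Lambda\;\mu_n\mathcal G_n^2\,\varphi(\bx_n)\right]_{t_0},\label{exfr}\\
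\int\varphi I^{ret}d^2x&=\sum_n\int d^3q\,j(\bq)\left[\frac{\det\Lambda\;\mu_n\mathcal G_n^2\,\varphi(\bx_n)}{1+\partial_t\tau_n(\bX(t,\bq))}\right]_{t_n(\bq)},\label{exret}
\end{align}
where $t_n(\bq)$ solves $t+\tau_n(\bX(t,\bq))=t_{obs}$. The denominator equals $1-\bk_n\cdot\bv$ at $\bq=0$. By Lemma~\ref{L1}(b), the derivatives of $\tau_n$, $\bk_n$ and $\bx_n$ are bounded uniformly in $n$. For small $R_s$ the denominator is thus bounded away from zero, and $t_n(\bq)$ is unique and has uniformly bounded derivatives. Each bracket and its $\bq$ derivatives are then $O(e^{-\kappa\pi n})$. Expand the brackets about $\bq=0$. The linear terms integrate to zero because $j$ is even, and the remainders sum to $O(JR_s^2)$.
\end{proof}

The change of exponent in Eq.~\eqref{weights} is the lensed form of the familiar difference in beaming between a steady flow and a moving blob \cite{LB}. For a screen region $\mathcal R$ that contains a frozen image point and has no image point on its boundary, the same proof gives
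\begin{equation}\label{region}
\lim_{R_s\to0}A_{\mathcal R}=\sum_{\bx_n(t_n)\in\mathcal R}F_n^{ret}\Big/\sum_{\bx_n(t_0)\in\mathcal R}F_n^{fr}
\end{equation}
for the response factor of Ref.~\cite{LiLan}. The direct image alone has $A_0=(1-\bk_0\cdot\bv)^{-1}$. Uniform convergence of Eqs.~\eqref{exfr} and \eqref{exret} also shows that $\Ab$ and $S$ depend continuously on the event at fixed $R_s$.

\subsection{Width of the direct image}

Put $\mathsf N=(\partial\bx_0/\partial\bX)\mathsf E^{-1}$. Since $\bx_0$ is constant along the ray, $\mathsf N\bk_0=0$. To leading order, the frozen direct image has covariance $\Sigma_0^{fr}=\sigma^2\mathsf N(1-\bv\bv^{\mathsf T})\mathsf N^{\mathsf T}$. Linearizing the equation for $t_0(\bq)$ shows that retardation multiplies static frame displacements by $\mathsf M=1+A_0\bv\bk_0^{\mathsf T}$. Because $\mathsf M\bv=A_0\bv$, we have $\mathsf M(1-\bv\bv^{\mathsf T})\mathsf M^{\mathsf T}=1+A_0(\bv\bk_0^{\mathsf T}+\bk_0\bv^{\mathsf T})$. Cubic terms vanish by parity, so
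\begin{equation}
\Sigma_0^{ret}-\Sigma_0^{fr}=\sigma^2(\mathsf N\bv)(\mathsf N\bv)^{\mathsf T}+O(R_s^4).
\end{equation}
This is the Penrose--Terrell effect \cite{Penrose,Terrell} seen through the lens. At leading order the direct image cannot contract, so contraction requires the indirect images.

\section{Limiting images of circular orbits}

\subsection{Emission phases}

A circular geodesic of radius $r>r_{ph}$ has angular velocity $\Omega=(f_r/2r)^{1/2}$ and speed $v=\Omega r/\sqrt f$. The quantity $w=\Omega b_c$ equals $1$ at $r_{ph}$ and has negative derivative. At inclination $0<i<\pi/2$ and phase $\phi$, the source direction is $(\sin\phi,-\cos i\cos\phi,\sin i\cos\phi)$. Hence $\cos\gamma=\sin i\cos\phi$, and the source is in front of the black hole at $\phi=0$.

This section concerns the point images of Theorem~\ref{T1}, with the constant factor $f^{3/2}\Gamma^{-3}$ dropped. Differentiating $\tau_n$ along the orbit gives $1-\bk_n\cdot\bv=1+\Omega x_n\sin i$, where $x_n$ is the first component of $\bx_n$. The emission phases $\phi_n$ solve
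\begin{equation}\label{phase}
\phi_n+\Omega\tau(r,\Psi_n(\phi_n))=\Theta,\qquad \Theta\equiv\phi+\Omega\tau(r,\gamma(\phi)).
\end{equation}
The left side increases with $\phi_n$ at a rate of at least $1-v$.

Images $l-1$ and $l$ merge into an Einstein ring at $\Psi=l\pi$. Write $b_l$, $m_l$ and $\alpha_l$ for the lens quantities there. For a nearly edge on observer this pair flashes when $\Theta$ is close, modulo $2\pi$, to
\begin{equation}
\Theta_l(r)=l\pi+\Omega\tau(r,l\pi),\qquad l\ge1 .
\end{equation}
We call the order $l$ \emph{resonant} at $r$ if $\Theta_l(r)\in2\pi\mathbb Z$.

\subsection{A delayed flash at conjunction}

In the frozen image all even rings flash together at $\phi=0$. As $\phi\to0$ and $\cos i/\phi\to0$, the frozen image multiplied by $|\phi|$ tends to the distribution with
\begin{equation}\label{star}
\text{weights }\ \frac{m_l}{(1\pm\Omega b_l)^2}\ \text{ at the points }\ (\pm b_l,0),\qquad l=2,4,6,\dots
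\end{equation}
The direct image drops out because $\mu_0$ stays bounded. Let $F_*(r)$ and $T_*(r)$ be the total weight and covariance trace of this distribution. Both are positive and continuous.

The retarded image can instead be dominated by one resonant ring. For $\varepsilon\ge0$ and $(y,\varepsilon)\ne(0,0)$, put $R=[y^2+(1-w^2)\varepsilon^2]^{1/2}$ and $c=y/R$, and define
\begin{equation}\label{AS}
\mathcal A=\frac{2(1+w^2c^2)}{(1-w^2)^2F_*R},\qquad
\mathcal S=\frac{b_c\sqrt{(1-w^2)(1-w^2c^2)}}{(1+w^2c^2)\sqrt{T_*}} .
\end{equation}
Changing $R$ at fixed $c$ changes $\mathcal A$ and leaves $\mathcal S$ fixed.

\begin{lemma}\label{L2}
Fix $\eta>0$ and a compact set $\mathcal K$ of such pairs $(y,\varepsilon)$. Every open interval of radii contains an open subinterval on which there are an order $l$ and continuous functions $\Delta(r)$ and $0<\omega(r)<\eta$ with the following properties. For $(y,\varepsilon)\in\mathcal K$ with $\varepsilon>0$, take
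\[
\phi=\Delta+\omega y,\qquad \cos i=\omega\varepsilon .
\]
(a) The retarded images $l-1$ and $l$, compared with the full frozen image, give intensity and size ratios within $\eta$ of $\mathcal A$ and $\mathcal S$.

\noindent(b) The intensity $\mathcal E$ of all other retarded images, in units of $F^{fr}$, satisfies $\mathcal E\le\eta/\varepsilon$. Moreover, $\int\sqrt{\mathcal E}\,dy\le\eta$ on every section of $\mathcal K$ at fixed $\varepsilon$.
\end{lemma}

\begin{proof}
\emph{Choice of resonance.} Each $\Theta_l$ is analytic in $r$. It is not constant, since $0<\Theta_l-l\pi\le l\pi v\to0$ as $r\to\infty$. The given interval therefore contains a radius $\bar r$ with no resonant order and with irrational $w$. Lemma~\ref{L1}(b) gives, locally uniformly in $r$,
\begin{equation}\label{spacing}
\Theta_l=l\pi(1+w)+O(1),\qquad \Theta_{l+k}-\Theta_l=k\pi(1+w)+O(e^{-\kappa\pi l}).
\end{equation}
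Since $w$ is strictly monotone, the first relation shows that radii with a resonant order are dense. Choose such radii $r_N\to\bar r$. Let $l$ be the least resonant order at $r_N$. Let $k$ be the gap to the next resonant order, or $N$ if that is smaller. Then $l\to\infty$ because $\bar r$ has no resonance. Also $k\to\infty$, because otherwise the second relation would make $w(\bar r)$ rational.

Set $\Delta=\Theta_l(r)-\Theta_l(r_N)$ and $\omega=m_l|\Delta|$. These are nonzero for $r\ne r_N$ near $r_N$. We first let $r\to r_N$ and then $N\to\infty$. All limits are uniform on $\mathcal K$, and the constants $C$ do not depend on $N$.

\emph{Frozen image.} We have $\phi=\Delta[1+O(m_l)]$ and $\cos i/|\phi|=O(m_l)$. Hence $|\Delta|F^{fr}\to F_*$ and $T^{fr}\to T_*$.

\emph{Resonant pair.} Let the upper sign refer to image $l$ and the lower sign to image $l-1$. Write their phases as $l\pi-\Theta_l(r_N)+\omega\zeta_\pm$, and put $\rho_\pm=(\zeta_\pm^2+\varepsilon^2)^{1/2}$. To leading order the swept angles are $l\pi\pm\omega\rho_\pm$ and the screen positions are $\pm b_l(\zeta_\pm,-\varepsilon)/\rho_\pm$. Since $\Theta=\phi+O(\Delta^2)$ and $b_l\to b_c$, Eq.~\eqref{phase} tends to
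\[
\zeta_\pm\pm w\rho_\pm=y .
\]
The roots converge because the slope is bounded below. The identity $(\rho\pm w\zeta)^2-(\zeta\pm w\rho)^2=(1-w^2)\varepsilon^2$ gives $\rho_\pm\pm w\zeta_\pm=R$, and so
\[
\rho_\pm=\frac{R(1\mp wc)}{1-w^2},\qquad \zeta_\pm=\frac{R(c\mp w)}{1-w^2}.
\]
By Eq.~\eqref{weights}, the two intensities multiplied by $|\Delta|$ tend to
\[
\frac{1}{\rho_\pm}\left(1\pm\frac{w\zeta_\pm}{\rho_\pm}\right)^{-3}=\frac{(1\mp wc)^2}{(1-w^2)^2R}.
\]
The squared separation of the two images tends to $|\mathbf d|^2=4b_c^2(1-w^2)/(1-w^2c^2)$. Two points with fractional weights $p$ and $1-p$ have trace $p(1-p)|\mathbf d|^2$. This gives Eq.~\eqref{AS} and proves (a).

\emph{Other images.} For $n\ge1$, let $d_n$ be the distance modulo $2\pi$ from $\Theta$ to $\{\Theta_n,\Theta_{n+1}\}$. Let $l'\pi$ be the multiple of $\pi$ nearest to $\Psi_n(\phi_n)$, at distance $\rho\le\pi/2$. Then $l'\in\{n,n+1\}$ and $\cos\rho=\sin i\cos(\phi_n-l'\pi)$, so $\phi_n$ is within $\rho$ of $l'\pi$ modulo $2\pi$. Equation~\eqref{phase} and $\Omega b\le1$ give $d_n\le2\rho\le\pi\sin\gamma(\phi_n)$. Since also $\sin\gamma\ge\cos i$,
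\begin{equation}
F_n^{ret}\le\frac{Ce^{-\kappa\pi n}}{\max(d_n,\cos i)} .
\end{equation}
If $1\le n<l+k-1$ and $n\ne l-1,l$, neither $n$ nor $n+1$ is resonant at $r_N$. These finitely many images, like the direct one, stay bounded as $r\to r_N$. Their contribution to $\mathcal E$ tends to zero. Since $m_l\asymp e^{-\kappa\pi l}$, the remaining contribution is at most
\[
C\sum_{n\ge l+k-1}\frac{e^{-\kappa\pi(n-l)}}{\max(d_n/\omega,\varepsilon)}\le \frac{C'e^{-\kappa\pi k}}{\varepsilon}.
\]
Finally, $d\Theta/dy\ge(1-v)\omega$ implies $\int(\omega/d_n)^{1/2}dy\le C$ on bounded intervals. The square root of a sum is at most the sum of the square roots, so the integral in (b) receives at most $Ce^{-\kappa\pi k/2}$ from these images. As $k\to\infty$, (b) follows. The subinterval is a small one sided neighborhood of $r_N$ for large $N$.
\end{proof}

\section{Results}

\subsection{Every attenuation admits a whole interval of size ratios}

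The values of $\mathcal S$ at $c=1$ and $c=0$ are
\begin{equation}\label{Spm}
S_-(r)=\frac{b_c}{\sqrt{T_*}}\,\frac{1-w^2}{1+w^2},\qquad S_+(r)=\frac{b_c}{\sqrt{T_*}}\sqrt{1-w^2}.
\end{equation}
A property holds for \emph{generic} radii if its exceptions form a countable union of nowhere dense sets. By Baire's theorem, every interval then contains radii at which it holds.

\begin{theorem}\label{T2}
For a circular geodesic of generic radius $r>r_{ph}$, the following hold for every $a>0$.

(i) If $S_-<s<S_+$, then for every sufficiently small $R_s>0$ there are an inclination and a phase at which $\Ab=a$ and $S=s$ exactly.

(ii) If $S_-<s_1<s_2<S_+$, there is one inclination at which every sufficiently small hotspot has two phases with $\Ab=a$ exactly, one with $S<s_1$ and the other with $S>s_2$.
\end{theorem}

\begin{proof}
Fix positive rationals $a_1<a_2$ and $s_1<s_2$, and a compact interval of radii on which $S_-<s_1<s_2<S_+$. It suffices to find an open subinterval on which the claims hold for all $a\in[a_1,a_2]$ and $s\in[s_1,s_2]$, because there are only countably many choices of rationals. All point images lie in the disk $|\bx|\le r/\sqrt f$. Images carrying a small fraction of the intensity therefore change the trace by at most a constant times that fraction.

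(i) Use $(\mathcal A,c)$ as coordinates for $y\ge0$, $\varepsilon>0$. Choose $c_1<1$ with $\mathcal S(c_1)<s_1$, and consider the rectangle $[a_1/2,2a_2]\times[0,c_1]$. On it $\varepsilon$ is bounded below. Lemma~\ref{L2} makes $(\Ab,S)$ uniformly close to $(\mathcal A,\mathcal S)$. At each fixed radius, Theorem~\ref{T1} extends this to small $R_s$. Thus $\Ab-a$ has opposite signs on one pair of opposite sides, and $S-s$ has opposite signs on the other pair. By the Poincar\'e--Miranda theorem \cite{Kulpa}, two continuous functions with this property have a common zero in the rectangle.

(ii) We first obtain a contraction event for all inclinations close enough to $\pi/2$. Since $\mathcal A(y,0)\propto1/y$, there is $y_a>0$ with $\mathcal A(y_a,0)=a$. Apply Lemma~\ref{L2} to the windows $|y/y_a-1|\le2\beta$, $0\le\varepsilon\le\varepsilon_0$. Choose $\beta$ small, and then $\varepsilon_0$ and $\eta$ much smaller.

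At the left end of a window, the resonant pair alone gives $\Ab>a$. For $y\ge(1+\beta)y_a$ the pair contributes less than $a(1-\beta/2)$, and the integral bound supplies a point there with $\Ab<a$. Wherever $\Ab\le a(1+\beta)$ in the window, we have $\mathcal E=O(\beta)$, and hence $S\le S_-+O(\beta)<s_1$. On a compact subinterval of radii $\omega$ has a positive lower bound $\omega_0$, so these statements hold whenever $0<\cos i\le\omega_0\varepsilon_0$.

At fixed $\varepsilon$, $\mathcal A\propto\varepsilon^{-1}\sqrt{1-c^2}\,(1+w^2c^2)$. After shrinking the subinterval, choose a segment $0\le c\le c_0$ on which $\mathcal S>s_2$ and at whose ends $\mathcal A$ takes different values. Choose $\varepsilon\propto1/a$ so that $a$ lies strictly between these values. Apply Lemma~\ref{L2} again inside the subinterval, with $\eta$ so small that the resulting inclination has $\cos i<\omega_0\varepsilon_0$. Along this segment $\Ab-a$ changes sign and $S>s_2$.

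Both ranges of phase now belong to the same orbit and inclination. The strict inequalities persist for small $R_s$ by Theorem~\ref{T1}. The intermediate value theorem gives a phase with $\Ab=a$ in each range.
\end{proof}

\subsection{All size ratios occur near the photon sphere}

\begin{theorem}\label{T3}
As $\delta=r-r_{ph}\to0$,
\begin{equation}
S_-\asymp\delta^{1/4},\qquad S_+\asymp\delta^{-1/4}.
\end{equation}
Consequently every $(a,s)\in(0,\infty)^2$ equals $(\Ab,S)$ for a hotspot of positive radius on a circular geodesic. At any prescribed $\Ab$, one hotspot seen by one observer can both contract and expand by more than any prescribed factor.
\end{theorem}

\begin{proof}
Since $1-v^2=V'/(2uf)$ and $dw/dr<0$, we have $1-v\asymp1-w\asymp\delta$. Also $\alpha_c=\pi/2+O(\delta)$ and $\alpha_c-\alpha_l\asymp m_l\asymp e^{-\kappa\pi l}$. Therefore
\[
1-\Omega b_l=1-v\sin\alpha_l\asymp\delta+(\pi/2-\alpha_l)^2\asymp\delta+m_l^2 .
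\]
In the distribution \eqref{star}, the points $(+b_l,0)$ have total weight $\asymp1$. The points $(-b_l,0)$ have total weight
\[
\asymp\sum_{l\ \mathrm{even}}\frac{m_l}{(\delta+m_l^2)^2}\asymp\delta^{-3/2},
\]
since the terms decay geometrically on both sides of $m_l\asymp\sqrt\delta$. The separation of the two groups is bounded below, so the law of total covariance gives $T_*\ge C^{-1}\delta^{3/2}$.

For the upper bound, take the second moment about $(-b_{max},0)$, where $b_{max}=r/\sqrt f$. Because $b_{max}-b_l\le b_{max}(1-\Omega b_l)$, we obtain $F_*T_*\le5b_{max}^2\sum m_l$. Hence $T_*\asymp\delta^{3/2}$. Equation~\eqref{Spm} gives the two exponents, and Theorem~\ref{T2} gives the remaining claims.
\end{proof}

\subsection{Stable strong field orbits give both signs}

\begin{corollary}
In Schwarzschild, $S_-<1<S_+$ for $6\le r\le10$, and $S_+(6)>1.13$. A generic orbit in this range therefore shows both contraction and expansion at any prescribed attenuation, in the sense of Theorem~\ref{T2}(ii).
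\end{corollary}

\begin{proof}
Rays with $b\ge1.035\,b_c$ sweep less than $2\pi$ in total (Appendix B.3). In particular, the tangential ray sweeps less than $\pi$ after emission. Rings with $l\ge2$ are thus emitted inward and have $b_c<b_l<1.035\,b_c$. Here $w^2=27/r^3\in[0.027,0.125]$.

Ring $l$ in Eq.~\eqref{star} has rms size $b_l(1-\Omega^2b_l^2)/(1+\Omega^2b_l^2)$. This increases with $b_l$ as long as $\Omega^2b_l^2<\sqrt5-2$, which holds here. The trace $T_*$ is at least the weighted mean of the ring traces, so $S_-<1$.

The centroid of ring $l$ is at $-2\Omega b_l^2/(1+\Omega^2b_l^2)$, whose modulus increases with $b_l$. It follows that
\[
T_*/b_c^2<1.072-4w^2/(1+w^2)^2 .
\]
The function $4x/(1+x)^2-x$ increases on $[0.027,0.125]$ and exceeds $0.075$ at the left end. Thus $T_*<b_c^2(1-w^2)$ and $S_+>1$. At $r=6$ the bound gives $S_+^2>0.875/0.677>1.13^2$.
\end{proof}

\subsection{The scattering cross section sets the response on wide orbits}

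We now allow any source size and any fixed inclination. Define
\begin{equation}\label{HK}
H(\gamma)=\sum_{n\ge1}h(\Psi_n-\pi),\qquad \Xi(\gamma)=\frac{H}{\sin\gamma},\qquad
K(\gamma)=\cot\frac\gamma2\,\bigl(H-H'\sin\gamma\bigr).
\end{equation}
The function $\Xi$ is the classical differential cross section for scattering light through the angle $\pi-\gamma$. It governs the brightness of retrolensed images of a distant source, such as those considered in Ref.~\cite{HW}.

\begin{theorem}\label{T4}
Fix $R_s>0$ and $0<i<\pi/2$, and put $v_\parallel=v\sin i\sin\phi$. On circular geodesics with $r\to\infty$, uniformly in $\phi$,
\begin{equation}\label{wide}
\Ab=1-v_\parallel+O(v^2),\quad T^{fr}=2\sigma^2+H\sin\gamma+O(v),\quad T^{ret}-T^{fr}=v_\parallel K(\gamma)+O(v^2).
\end{equation}
\end{theorem}

\begin{proof}
Here $v^2\asymp1/r$, and $\gamma$ stays in $[\pi/2-i,\pi/2+i]$. We insert Lemma~\ref{L1}(c) into the exact formulas \eqref{exfr} and \eqref{exret}. Across the source, positions and emission times vary by $O(1)$, so $\gamma$ varies by $O(1/r)$.

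The direct intensity is $J[(1+v_\parallel)^{-2}+O(1/r)]$ in the frozen image and $J[(1+v_\parallel)^{-3}+O(1/r)]$ in the retarded image. The element $\bq$ appears displaced from the center by $\bq_\perp+O(1/r)$ and by $\bq_\perp+\bv_\perp q_z+O(1/r)$, respectively. Both direct images thus have trace $2\sigma^2+O(1/r)$.

For the indirect images $\bk_n\cdot\bv=O(1/r)$. Their total frozen intensity is $Jr^{-2}[\Xi(\gamma)+O(1/r)]$. The travel times in Lemma~\ref{L1}(c) give $\phi-\phi_n=v(1+\cos\gamma)+O(n/r)$. Since $d\gamma/d\phi=\sin i\sin\phi/\sin\gamma$,
\[
\gamma(\phi_n)=\tilde\gamma+O(n/r),\qquad \tilde\gamma=\gamma-v_\parallel\cot(\gamma/2).
\]
The errors are summable against $e^{-\kappa\pi n}$, so the total retarded indirect intensity is $Jr^{-2}[\Xi(\tilde\gamma)+O(1/r)]$. In particular, the direct image determines $\Ab$ to the stated accuracy.

The indirect light lies within $O(1)$ of the origin, at distance $r\sin\gamma+O(1)$ from the direct image. Its small weight is compensated by this large separation. The law of total covariance for the two regions gives
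\begin{align*}
T^{fr}&=2\sigma^2+(1+v_\parallel)^2\,\Xi(\gamma)\sin^2\gamma+O(1/r),\\
T^{ret}&=2\sigma^2+(1+v_\parallel)^3\,\Xi(\tilde\gamma)\sin^2\gamma+O(1/r).
\end{align*}
The difference is $v_\parallel[\Xi-\Xi'\cot(\gamma/2)]\sin^2\gamma+O(v^2)$, which equals $v_\parallel K+O(v^2)$.
\end{proof}

The leading trace change is independent of the source size. It comes entirely from the change in regional weights.

\subsection{Opposite responses begin at a critical inclination}

\begin{theorem}\label{T5}
(i) In every background of Section 2.1 there is $i_1<\pi/2$ with the following property. For $i_1<i<\pi/2$ and any $R_s>0$, every sufficiently wide circular geodesic has two phases with exactly equal $\Ab<1$ and opposite trace changes of magnitude $\asymp v$.

(ii) In Schwarzschild, $K$ has exactly one zero $\gamma_*$, and one may take
\begin{equation}
i_1=i_c\equiv\pi/2-\gamma_*,\qquad 30^\circ<i_c<35^\circ .
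\end{equation}
This threshold is sharp. For $0<i<i_c$ and fixed $R_s$ there is a constant $C$ such that, on all sufficiently wide orbits, $S-1$ has the sign of $\Ab-1$ whenever $|\Ab-1|>Cv^2$. At the remaining phases the trace change is $O(v^2)$.
\end{theorem}

\begin{proof}
Suppose that $K(\gamma_1)>0>K(\pi-\gamma_1)$ for some $\gamma_1\in(\pi/2-i,\pi/2)$. These angles are reached at phases $\phi_1\in(0,\pi/2)$ and $\pi-\phi_1$. By Theorem~\ref{T4}, small intervals about these phases give expansion and contraction of order $v$. On both intervals $(1-\Ab)/v$ converges uniformly to $\sin i\sin\phi$, which passes strictly through $\sin i\sin\phi_1$. For large $r$, each interval therefore contains a phase with $\Ab=1-v\sin i\sin\phi_1$ exactly.

The function $H$ is smooth and positive at $\gamma=0$, so $K>0$ for small $\gamma$. The deflection is analytic in $1/b$, with $\theta=4/b+O(b^{-2})$. Hence $h\sim16\theta^{-3}$, and $(H'/H)\sin\gamma\to3$ as $\gamma\to\pi$. Thus $K<0$ near $\pi$. Any small $\gamma_1$ now proves (i).

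Appendix B shows that in Schwarzschild $K>0$ on $(0,\gamma_*)$ and $K<0$ on $(\gamma_*,\pi)$, with $55^\circ<\gamma_*<60^\circ$. For $i>i_c$, choose $\gamma_1\in(\pi/2-i,\gamma_*)$. For $i<i_c$, $K$ is negative and bounded away from zero along the whole orbit. Equation~\eqref{wide} then gives $T^{ret}-T^{fr}=|K|(\Ab-1)+O(v^2)$, which proves the last two statements.
\end{proof}

\section{Discussion}

Intensity and size decouple for different reasons in the two limits. During a resonant flash, the distance from the caustic sets the intensity, while the direction of the offset sets the balance and separation of the two bright images. On a wide orbit, the direct image sets the intensity, while the faint indirect light sets the size change. The phases $\phi$ and $\pi-\phi$ share a line of sight velocity but sample different parts of the cross section.

The events of Ref.~\cite{LiLan} occur near an orbit with $v\approx0.57$. Equation~\eqref{weights} then gives $A_0\ge1/(1+v)\approx0.64$, with near equality when the source recedes along the direct ray. The reported response of the right region is $0.714$ in the first event, and the tabulated values imply about $0.66$ in the second. This is only a rough comparison. That source has $R_s=M$, the region can contain indirect light, and we have not evaluated the error constant of Theorem~\ref{T1} for it.

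Theorems~\ref{T2} and \ref{T3} are existence results within geometric optics. They exclude any general relation between attenuation and size change, but they do not say that extreme events are common. The construction uses rings of high order, nearly edge on views and very small sources, and the extreme size ratios use unstable orbits. Theorems~\ref{T4} and \ref{T5} need no such tuning, but they are asymptotic in the radius. We have not obtained explicit thresholds for $R_s$ in the first case or for $r$ in the second. Black hole spin, absorption and a finite field of view are not included.

\section{Conclusion}

The regional response factors of a compact hotspot follow from its worldline and the lens map. With all image orders included, circular geodesics realize every pair of intensity and size ratios. At a generic radius a distance $\delta$ from the photon sphere, the size ratio at any fixed attenuation ranges at least from order $\delta^{1/4}$ to order $\delta^{-1/4}$.

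On wide orbits, the photon scattering cross section determines the sign of the size change for a source of any size. In Schwarzschild, first order dimming implies contraction below a critical inclination between $30^\circ$ and $35^\circ$. Above it, every sufficiently wide orbit shows both contraction and expansion at exactly equal attenuation.

\appendix

\section{Lens map details}

The assumptions of Section 2.1 are immediate for Schwarzschild. For the Bardeen metric $f=1-2r^2(r^2+1/4)^{-3/2}$,
\[
V'=2u\bigl[1-3u(1+u^2/4)^{-5/2}\bigr],\qquad
f_{rr}=-\frac{4r^4-11r^2/2+1/4}{(r^2+1/4)^{7/2}} .
\]
The bracket decreases on $[0,1]$, an interval that contains the whole exterior, and it has a simple zero in $(1/3,1/2)$. Also $f_{rr}<0$ for $r\ge2$. The assumptions therefore hold. We now prove Lemma~\ref{L1}.

\paragraph{Monotonicity.}
Rays are geodesics of the optical metric, whose use in lensing is developed in Ref.~\cite{GW}. The orbital plane has Gaussian curvature $ff_{rr}/2-f_r^2/4<0$, so a positive Jacobi field is strictly convex in optical length. The field obtained by varying $\alpha$ starts with value $0$ and slope $1$, and its slope at infinity is $\partial_\alpha\Psi$. Thus $\partial_\alpha\Psi\ge1$. The field of a parallel incoming beam starts with value $1$ and slope $0$, and its final slope is $-d\theta/db$. Thus $d\theta/db<0$.

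\paragraph{Nearly critical rays.}
Let $\psi$ be the angle along a ray and put $p=-du/d\psi=\sqrt V\cot\alpha$, so that $p^2+V=b^{-2}$. Write $V=b_c^{-2}-\varrho^2$, where $\varrho(u)$ is analytic and positive for $u<u_{ph}$. Put $W(\varrho)=-du/d\varrho$, so that $W(0)=1/\kappa$. The variables $\xi=\varrho+p$ and $\xi'=\varrho-p$ satisfy
\[
\frac{d\xi}{d\psi}=\frac{\xi}{W},\qquad \xi\xi'=\chi\equiv b_c^{-2}-b^{-2},\qquad \xi=\sqrt V(\cot\alpha-\cot\alpha_c).
\]
Near $\xi=\xi'=0$, the convergent power series of $W((\xi+\xi')/2)$ can be regrouped as $W_0(\chi)+\sum_{k\ge1}W_k(\chi)(\xi^k+\xi'^k)$. At fixed $\chi$, an antiderivative of $W\,d\xi/\xi$ is
\[
W_0(\chi)\ln\xi+\sum_{k\ge1}W_k(\chi)\,\frac{\xi^k-\xi'^k}{k}.
\]
Integrate up to a fixed small value of $\xi$. The angle swept from there to infinity is analytic in $\chi$. We obtain
\begin{equation}\label{log}
\Psi=-W_0(\chi)\ln\xi+Q(u,\xi),\qquad W_0(0)=1/\kappa,
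\end{equation}
with $Q$ analytic near $(u_{ph},0)$. Any other point of the segment $\xi=0$, $0\le u\le u_{ph}$ enters this neighborhood after a finite angle. That flow is analytic and multiplies $\xi$ by a positive analytic factor. Hence Eq.~\eqref{log} holds near the whole compact segment. In particular $\Psi\to\infty$ as $\alpha\to\alpha_c$, which completes (a).

In the variables $(u,\ln\xi)$, all derivatives of $\Psi$ are bounded and $\partial\Psi/\partial\ln\xi\to-1/\kappa$ uniformly as $\xi\to0$. The inverse function therefore has bounded derivatives and satisfies $\ln\xi=-\kappa\Psi+O(1)$. Thus $\xi\asymp-\partial_\Psi\xi\asymp e^{-\kappa\Psi}$, and every derivative of $\xi$ in $(u,\Psi)$ is $O(e^{-\kappa\Psi})$. The same upper bounds hold for $b-b_c$, including at $u=0$. Bounded ranges of $\Psi$ are covered by (a) and compactness. This proves (b).

\paragraph{Large radius.}
In the variable $\tilde u=ru$, with $r$ the emission radius, the ray equation is $\tilde u''=-\tilde u+O(1/r)$ and is analytic in $1/r$. For $\Psi$ in a compact subset of $(0,\pi)$ this gives $\alpha=\Psi+O(1/r)$, analytic in $(1/r,\Psi)$. The estimates for $\bx_0$, $\mu_0$ and $\bk_0$ follow.

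Inward rays obey $\Psi=\pi+\theta(b)-\int_0^u(b^{-2}-V)^{-1/2}du'$. Since $d\theta/db<0$, $b$ is analytic in $(u,\Psi)$ near $u=0$ for $\Psi$ in compact subsets of $(\pi,\infty)$. Together with the bounds at large $\Psi$ and Eq.~\eqref{mtau}, this gives the estimates for $\bx_n$, $\mu_n$ and $\bk_n$. The travel times follow by integrating $\partial_r\tau_n=-\cos\alpha/f$ from a fixed radius, where $\tau_n=O(1+n)$. This proves (c).

\section{The Schwarzschild cross section}

\subsection{Deflection series}

The weak deflection series is known to all orders \cite{SS}, and we recall a short derivation. With $Y=u\sqrt{1-2u}$, Lagrange inversion shows that the coefficient of $Y^n$ in $du/dY$ equals that of $u^n$ in $(1-2u)^{-(n+1)/2}$. Hence
\[
\pi+\theta=2\int_0^{1/b}\frac{(du/dY)\,dY}{\sqrt{b^{-2}-Y^2}}
=\sum_{n\ge0}\frac{2^n\sqrt\pi\,\Gamma\bigl(\frac{3n+1}2\bigr)}{n!\,\Gamma\bigl(\frac n2+1\bigr)}\,b^{-n},
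\]
where $\Gamma$ now denotes the gamma function. Put $z=b_c/b$ and write $\theta=\sum_{n\ge1}g_nz^n/n$. Then $g_1=4/(3\sqrt3)$ and $g_{n+2}/g_n=1+5/[9n(n+2)]$. Stirling's formula gives $g_n\to1$, so
\begin{equation}\label{prod}
\frac1{g_n}=\prod_{x=n,\,n+2,\,\dots}\left(1+\frac5{9x(x+2)}\right).
\end{equation}
The logarithm of each factor decreases in $x$. It is also convex, because its second derivative is $x^{-2}+(x+2)^{-2}-(x+\frac13)^{-2}-(x+\frac53)^{-2}>0$. Thus $g_n$ is increasing and log concave. The fractions in Eq.~\eqref{prod} sum to $\nu/n$ with $\nu=5/18$. Therefore $e^{-\nu/n}\le g_n\le(1+\nu/n)^{-1}$, and
\begin{equation}\label{gn}
0\le g_n-1+\nu/n\le\nu^2/n^2 .
\end{equation}

\subsection{Uniqueness of the sign change}

Let $D=z\,d/dz$ and $G=D\theta=\sum g_nz^n$. Then
\begin{equation}\label{hl}
h=\frac{b_c^2}{z^2G},\qquad \lambda\equiv-\frac{d\ln h}{d\theta}=\frac2G+\frac{DG}{G^2}.
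\end{equation}
The coefficient of $z^N$ in $-G^3D\lambda=2G\,DG+2(DG)^2-G\,D^2G$ is
\[
\sum_{k=1}^{N-1}g_kg_{N-k}\left[3k(N-k)+N-N^2/2\right].
\]
The brackets sum to $3N(N-1)/2>0$. Both the bracket and, by log concavity, the product $g_kg_{N-k}$ increase toward $k=N/2$. Chebyshev's sum inequality shows that the coefficient is positive. Hence $\lambda$ decreases with $\theta$, and $h$ is log convex.

Since $g_n\le1$, we have $G\le z/(1-z)$. The ratio $DG/G$ is the mean of $n$ with weights $g_nz^n$, and it is at least $1/(1-z)$ because $g_n$ increases. With $\ell=-\ln(1-z)$ and $\theta\ge g_1\ell$, it follows that
\begin{equation}\label{lb}
\lambda\ge\frac3z-2>1,\qquad
\theta\lambda\ge g_1\Bigl[3+\sum_{n\ge1}\Bigl(\frac3{n+1}-\frac2n\Bigr)z^n\Bigr]\ge\frac52g_1>1.92 .
\end{equation}

Let $L=H'/H$, so that $K$ has the sign of $1-L\sin\gamma$. Write $h_n$ and $\lambda_n$ for the values at $\theta_n=\Psi_n-\pi$, and put $\beta=h_2/h_1$. The series $H'=\lambda_1h_1-\lambda_2h_2+\cdots$ alternates with decreasing terms, and $h_{n+2}\le e^{-2\pi}h_n$. Therefore
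\begin{equation}\label{L}
0.998\,\frac{\lambda_1-\lambda_2\beta}{1+\beta}\le L\le\frac{1.002\,\lambda_1-\beta}{1+\beta}.
\end{equation}
For $\gamma\ge\pi/2$ we have $\beta\le e^{-\pi}$ and $\sin\gamma\ge2\theta_1/\pi$. Equations \eqref{lb} and \eqref{L} then give $L\sin\gamma>0.91\times1.92\times2/\pi>1$.

On $(-\pi,\pi)$, the series for $H$ is an even sum of log convex functions, and so it is log convex. Thus $L(0)=0$ and $L$ is nondecreasing. On $[0,\pi/2]$ the product $L\sin\gamma$ starts at zero and increases strictly wherever it is positive. It crosses $1$ exactly once, at $\gamma_*$.

\subsection{Location of the sign change}

Summing Eq.~\eqref{gn}, with the first term of $\theta$ kept exact, gives
\begin{align*}
0&\le\theta-\ell+\nu\,\mathrm{Li}_2(z)-(g_1-1+\nu)z\le\nu^2[\zeta(3)-1]<0.016,\\
0&\le G-\frac z{1-z}+\nu\ell\le\nu^2\zeta(2)<0.13,\\
0&\le DG-\frac z{(1-z)^2}+\frac{\nu z}{1-z}\le\nu^2\ell .
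\end{align*}
The dilogarithm is evaluated from $\mathrm{Li}_2(z)=\pi^2/6+\ell\ln z-\mathrm{Li}_2(1-z)$. At $z=1/1.035$ the first line gives $\theta<3.04<\pi$, as used in Section 4.3. Table~\ref{tab} lists three further evaluations.

\begin{table}[htbp]
\centering
\caption{Enclosures from the displayed bounds and Eq.~\eqref{hl}, rounded outward.}
\label{tab}
\begin{tabular}{cccc}
\toprule
$z$ & $\theta$ & $h/b_c^2$ & $\lambda$\\
\midrule
0.912 & $[2.10,\,2.13]$ & $[0.122,\,0.125]$ & $[1.39,\,1.44]$\\
0.917 & $[2.15,\,2.18]$ & $[0.113,\,0.115]$ & $[1.37,\,1.41]$\\
0.989 & $[4.11,\,4.14]$ & $[0.0115,\,0.0116]$ & $[1.05,\,1.06]$\\
\bottomrule
\end{tabular}
\end{table}

At $\gamma=60^\circ$ we have $\theta_1<2.10$ and $\theta_2>4.14$. Monotonicity gives $\lambda_1\ge1.39$, $\lambda_2\le1.06$ and $\beta\le0.096$, so Eq.~\eqref{L} yields $L\sin\gamma>1.01$. At $\gamma=55^\circ$ we have $\theta_1>2.18$ and $\theta_2<4.11$. Then $\lambda_1\le1.41$ and $\beta\ge0.1$, so $L\sin\gamma<0.98$. Hence $55^\circ<\gamma_*<60^\circ$.

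\end{document}
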